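\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{hyp}[thm]{Hypothesis}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\cB}{\mathscr{B}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cD}{\mathscr{D}}
\newcommand{\cG}{\mathscr{G}}
\newcommand{\cK}{\mathscr{K}}
\newcommand{\cL}{\mathscr{L}}
\newcommand{\cP}{\mathscr{P}}
\newcommand{\cS}{\mathscr{S}}
\newcommand{\cT}{\mathscr{T}}
\newcommand{\dual}[2]{\langle #1,#2\rangle}

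\begin{document}

\title[Strong Markov solutions without uniqueness]{Strong Markov Solutions of Martingale Problems on Banach Spaces without Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a semilinear stochastic evolution equation which has a weak solution with initial distribution $\mu$ also has one that is a time-homogeneous strong Markov process. The coefficients are merely measurable, and no uniqueness, boundedness or compactness is assumed. It follows that uniqueness in law can be tested on strong Markov solutions, one initial distribution at a time. The results hold for local martingale problems of diffusion type on Polish spaces. An example shows that, in general, no single Borel transition function serves all initial points.
\end{abstract}
\maketitle

\section{Introduction}

The theory of martingale problems \cite{sv,ek} offers two routes to the strong Markov property. If the problem is well-posed, then the conditional law of the future of a solution has no choice but to be the solution issued from the present state. If it is not, but the sets of solutions are compact, then the procedure of Krylov \cite{krylov} selects a strong Markov family among them.

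In this article we show that neither uniqueness nor compactness is needed. We consider the equation
\begin{equation}\label{eq.sde}
dX(t)=\big[AX(t)+F(X(t))\big]\,dt+G(X(t))\,dW_H(t)
\end{equation}
on a separable Banach space, where $W_H$ is a cylindrical Wiener process, $A$ is densely defined and closable, and $F$ and $G$ are measurable. Our main result, Theorem \ref{t.see}, says:
\begin{quote}\em
If \eqref{eq.sde} has a weak solution with initial distribution $\mu$, then it has a weak solution with initial distribution $\mu$ which is a strong Markov process with a time-homogeneous Borel transition function. If there is only one such solution, then uniqueness in law holds for $\mu$.
\end{quote}

The first route was followed for \eqref{eq.sde} by Ondrej\'at \cite{ond05} under geometric assumptions on the space, and by Kunze \cite{kunze} on arbitrary separable Banach spaces. In \cite{kunze}, $A$ generates a strongly continuous semigroup and $F$ and $G$ are measurable and bounded on bounded sets. There, weak solutions are identified with the solutions of a local martingale problem (Theorem 3.6), and they are shown to be strong Markov if existence and uniqueness hold for every initial point (Theorem 4.2). We remove the uniqueness assumption, require existence for one initial distribution only, and drop the generation and boundedness assumptions.

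The second route is developed in \cite[Chapter 12]{sv} and \cite[Section 4.5]{ek} and, in infinite dimensions, in \cite{fr,grz,ck}. These results start from compact sets of solutions, which are obtained from continuity of the coefficients and a priori estimates. With measurable coefficients, a limit of solutions need not be a solution. K\"uhn \cite{kuehn} proves a selection theorem for L\'evy-type operators on $\R^d$ with continuous symbols. The introduction of the arXiv version of that article also announces a selection for all initial points for discontinuous, locally bounded symbols, under a growth condition and given existence for every initial distribution. Example \ref{ex.noborel} below shows that, for Borel transition functions, such a statement fails already for a bounded drift on $\R^3$. More recently, Beznea, C\^{\i}mpean and R\"ockner \cite{bcr} constructed a strong Markov process from a solution of a Fokker--Planck equation on $\R^d$, under an additional hypothesis on that solution. We know of no earlier proof of our result even for bounded coefficients on $\R^d$.

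The idea of the proof is to use the given solution to build a cost functional which is finite at that solution and has compact sublevel sets in the set of all solutions. The minimizers of the cost then serve as the input for Krylov's procedure. For this, the cost must be time-consistent: conditional laws of minimizers have to be minimizers. The expectation of an additive functional has this property, but it is ill suited to control quantities which are only finite almost surely, or short excursions which destroy norm continuity of the paths. The expectation of a supremum does control them, but is not time-consistent. We use instead the value of a stopping problem in which an opponent may stop the process at finite, state-dependent rates.

Stopping with bounded intensity is a classical device, see \cite{krylovbook} and the penalization method in \cite{ekppq}; for games between a controller and a stopper see \cite{ks}. Approximating measurable coefficients by continuous ones with respect to an occupation measure is familiar from the superposition principle \cite{trevisan}. The form of our result, a stationary rule which works for almost every starting point, has a precedent in Ornstein's work on gambling \cite{ornstein}.

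In Section \ref{sect.mp} we state the result for local martingale problems on Polish spaces, and in Section \ref{sect.see} we transfer it to \eqref{eq.sde}. Sections \ref{sect.cost}--\ref{sect.selection} contain the proof. In Section \ref{sect.appl} we discuss Fokker--Planck equations and semiflows, and give the counterexample.

\section{Markov selections and local martingale problems}\label{sect.mp}

Throughout, $(E,d)$ is a complete separable metric space. We write $C(E)$, $C_b(E)$ and $B(E)$ for the real continuous, bounded continuous and Borel functions on $E$. The Polish space $\Omega:=C([0,\infty);E)$ carries the coordinate process $X$, the Borel $\sigma$-algebra $\cB$ and the filtration $\cB_t:=\sigma(X_s:s\le t)$. The set $\cP(\Omega)$ of probability measures has the weak topology. Local martingales refer to the usual augmentation of $(\cB_t)$.

An \emph{optional time} is a map $\tau:\Omega\to[0,\infty]$ with $\{\tau<t\}\in\cB_t$ for all $t$, and $\cB_{\tau+}$ consists of those $B\in\cB$ with $B\cap\{\tau<t\}\in\cB_t$ for all $t$. Since a $\cB_t$-measurable function depends only on the path up to time $t$, every $\cB_{\tau+}$-measurable $Y$, in particular $Y=\tau$, satisfies
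\begin{equation}\label{eq.galmarino}
\omega=\omega'\text{ on }[0,t]\ \text{ and }\ \tau(\omega)<t\quad\Longrightarrow\quad Y(\omega)=Y(\omega').
\end{equation}
We put $\theta_s\omega:=\omega(s+\cdot)$. If $\omega'(0)=\omega(s)$, then $\omega\otimes_s\omega'$ is the path which follows $\omega$ up to time $s$ and continues as $\omega'(\cdot-s)$.

\begin{hyp}\label{hyp.mp}
$\cL$ is a countable subset of $C(E)\times B(E)$. There are functions $f_k\in C(E)$, $k\in\N$, which separate the points of $E$, and $a_k,b_k\in B(E)$, such that $\cL$ contains the pairs $(f_k,b_k)$ and $(f_k^2,2f_kb_k+a_k)$. Moreover, $\cG$ is a countable subset of $B(E)$ which contains all $a_k$ and the second component of every pair in $\cL$.
\end{hyp}

\begin{defn}
A measure $\QQ\in\cP(\Omega)$ \emph{solves the local martingale problem} if, $\QQ$-almost surely, $\int_0^t|g(X_s)|\,ds<\infty$ for all $t\ge0$ and $g\in\cG$, and if for every $(f,g)\in\cL$ the process
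\[
M^{f,g}_t:=f(X_t)-f(X_0)-\int_0^tg(X_s)\,ds
\]
is a local martingale under $\QQ$. We write $\cS$ for the set of solutions and $\cS(x)$ for the set of solutions with $X_0=x$ almost surely.
\end{defn}

Let $M^k:=M^{f_k,b_k}$. Applying It\^o's formula to $f_k(X)^2$ and comparing the parts of finite variation, we see that under every solution
\begin{equation}\label{eq.bracket}
\langle M^k\rangle_t=\int_0^ta_k(X_s)\,ds .
\end{equation}

\begin{defn}\label{d.selection}
A \emph{Markov selection} on a Borel set $D\subset E$ is a Borel map $D\ni x\mapsto\PP_x\in\cS(x)$ such that for every $x\in D$
\begin{enumerate}
\item $\PP_x$-almost every path stays in $D$ at all times;
\item $\PP_x(\theta_\tau X\in B\,|\,\cB_{\tau+})=\PP_{X_\tau}(B)$ almost surely on $\{\tau<\infty\}$, for every optional time $\tau$ and every $B\in\cB$.
\end{enumerate}
If $\mu$ is a probability measure on $E$ with $\mu(D)=1$, we call $\PP_\mu:=\int\PP_x\,\mu(dx)$ a \emph{strong Markov solution} with initial distribution $\mu$.
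\end{defn}

For bounded Borel $\varphi$, put $\cT(t)\varphi(x):=\E_{\PP_x}\varphi(X_t)$ if $x\in D$ and $\cT(t)\varphi(x):=\varphi(x)$ otherwise. Then $\PP_\mu$ is a strong Markov measure with transition semigroup $\cT$ in the sense of \cite[Section 2]{kunze}.

\begin{thm}\label{t.main}
Assume Hypothesis \ref{hyp.mp} and let $\PP\in\cS$ have initial distribution $\mu$. Then there is a Markov selection on a $\sigma$-compact set $D$ with $\mu(D)=1$. Given $\lambda,\eps>0$ and a Borel function $h:E\to[0,\infty]$, it can be chosen such that
\begin{equation}\label{eq.epsopt}
\E_{\PP_\mu}\int_0^\infty e^{-\lambda t}h(X_t)\,dt\le\E_{\PP}\int_0^\infty e^{-\lambda t}h(X_t)\,dt+\eps .
\end{equation}
\end{thm}

The proof is completed in Section \ref{sect.selection}. Here we record the stability properties of $\cS$, which are local versions of results in \cite[Section 6.1]{sv}.

Let $\QQ\in\cP(\Omega)$ and let $\tau$ be a bounded optional time. By $\omega\mapsto\QQ^\tau_\omega$ we denote a regular conditional distribution of $\theta_\tau X$ given $\cB_{\tau+}$. A \emph{continuation} is a Borel map $\kappa:\Omega\to\cP(\Omega)$ such that $\kappa_\omega(X_0=X_\tau(\omega))=1$ for $\QQ$-almost every $\omega$. We write $\QQ\otimes_\tau\kappa$ for the law of $\omega\otimes_{\tau(\omega)}\omega'$ under $\QQ(d\omega)\kappa_\omega(d\omega')$.

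\begin{lem}\label{l.stable}
The set $\cS$ is Borel and closed under mixtures. Let $\QQ\in\cS$ and let $\tau$ be a bounded optional time.
\begin{enumerate}
\item $\QQ^\tau_\omega\in\cS(X_\tau(\omega))$ for $\QQ$-almost every $\omega$.
\item If $\kappa$ is a continuation with $\kappa_\omega\in\cS$ almost surely, then $\QQ\otimes_\tau\kappa\in\cS$.
\end{enumerate}
\end{lem}

\begin{proof}
For $(f,g)\in\cL$ and $m\in\N$, let $M:=M^{f,g}$ and let $\zeta$ be the infimum of all $t$ with $|f(X_t)-f(X_0)|+\int_0^t|g(X_s)|\,ds>m$. This expression is left continuous in $t$. Hence $\zeta$ is optional and $M_{\cdot\wedge\zeta}$ is everywhere defined, continuous, adapted and bounded by $m$. A measure belongs to $\cS$ if and only if the integrability condition holds almost surely and
\begin{equation}\label{eq.countable}
\E\big[\one_B(M_{t\wedge\zeta}-M_{s\wedge\zeta})\big]=0
\end{equation}
for all $(f,g)$ and $m$, all rational $s<t$ and all $B$ in a countable algebra generating $\cB_s$. These are countably many linear Borel conditions, which proves the first assertion. The integrability condition is clearly preserved in (1) and (2).

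(1) The process $M\circ\theta_\tau=M_{\tau+\cdot}-M_\tau$ is a local martingale for the filtration $(\cB_{(\tau+t)+})_t$, and it is bounded up to the stopping time $\zeta\circ\theta_\tau$. So each of the conditions \eqref{eq.countable} holds for almost every $\QQ^\tau_\omega$.

(2) To verify \eqref{eq.countable}, it suffices to show that $M_\sigma$ has mean zero under $\QQ\otimes_\tau\kappa$ for every bounded optional time $\sigma\le\zeta$. Let $\bar\omega:=\omega\otimes_{\tau(\omega)}\omega'$. By \eqref{eq.galmarino}, $\sigma(\bar\omega)\wedge\tau(\omega)=\sigma(\omega)\wedge\tau(\omega)$. Thus
\[
M_\sigma(\bar\omega)=M_{\sigma\wedge\tau}(\omega)+M_{\sigma'}(\omega'),\qquad\sigma':=(\sigma(\bar\omega)-\tau(\omega))^+ .
\]
The first term has mean zero under $\QQ$. For fixed $\omega$, the time $\sigma'$ is bounded and optional as a function of $\omega'$, and $|M(\omega')|\le2m$ on $[0,\sigma']$. So the second term has mean zero under $\kappa_\omega$.
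\end{proof}

\section{Stochastic evolution equations and the associated martingale problem}\label{sect.see}

We now make the assumptions on \eqref{eq.sde} precise.

\begin{hyp}\label{hyp.see}
$\tilde E$ is a real separable Banach space, $A$ is a densely defined, closable operator on $\tilde E$, and $H$ is a separable Hilbert space. The Polish space $E$ is a subset of $\tilde E$ with continuous inclusion. The map $F:E\to\tilde E$ is Borel, and $G$ maps $E$ into the bounded operators from $H$ to $\tilde E$ such that $G(\cdot)v$ is Borel for every $v\in H$.
\end{hyp}

\begin{defn}\label{d.weak}
A \emph{weak solution} of \eqref{eq.sde} is a continuous, adapted, $E$-valued process $X$ on a stochastic basis which satisfies the usual conditions and carries an $H$-cylindrical Wiener process $W_H$, such that for all $t\ge0$ and $x^*\in D(A^*)$ we have, almost surely, $\int_0^t(\|F(X_s)\|+\|G(X_s)\|^2)\,ds<\infty$ and
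\begin{equation}\label{eq.weak}
\dual{X_t-X_0}{x^*}=\int_0^t\big(\dual{X_s}{A^*x^*}+\dual{F(X_s)}{x^*}\big)\,ds+\int_0^tG(X_s)^*x^*\,dW_H(s).
\end{equation}
\end{defn}

The assumptions of \cite[Hypothesis 3.1]{kunze} imply Hypothesis \ref{hyp.see}. They also make the integrability requirement automatic, so that Definition \ref{d.weak} is then the solution concept of that article.

Bounded subsets of $\tilde E^*\times\tilde E^*$ are metrizable and separable in the weak$^*$ topology. Applying this to the graph of $A^*$, we find a countable $\mathbb Q$-linear subspace $\cD=\{x_k^*:k\in\N\}$ of $D(A^*)$ with the following property: for every $x^*\in D(A^*)$, the pair $(x^*,A^*x^*)$ is the weak$^*$ limit of a bounded sequence $(y_n^*,A^*y_n^*)$ with $y_n^*\in\cD$. As $A$ is closable, $D(A^*)$, and hence $\cD$, separates points. We put
\[
f_k(x):=\dual{x}{x_k^*},\quad b_k(x):=\dual{x}{A^*x_k^*}+\dual{F(x)}{x_k^*},\quad a_k(x):=\|G(x)^*x_k^*\|_H^2 .
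\]
Let $\cL$ consist of the pairs named in Hypothesis \ref{hyp.mp}, and let $\cG$ consist of the functions required there together with $\|F\|+\|G\|^2$. This is the local martingale problem \emph{associated with} \eqref{eq.sde}.

The next result extends \cite[Theorem 3.6]{kunze} to the present setting. The representation of martingales in its proof is a case of \cite{ond07}; we include the short argument.

\begin{prop}\label{p.corr}
The laws of the weak solutions of \eqref{eq.sde} are exactly the solutions of the associated local martingale problem.
\end{prop}

\begin{proof}
The law of a weak solution satisfies \eqref{eq.countable} by It\^o's formula. Conversely, let $\QQ\in\cS$ and put $\phi_k(s):=G(X_s)^*x_k^*$. As $\cD$ is closed under addition, \eqref{eq.bracket} and polarization give $\langle M^k,M^l\rangle=\int(\phi_k,\phi_l)_H\,ds$. Define recursively
\[
\tilde\phi_k:=\phi_k-\sum_{l<k}(\phi_k,e_l)_He_l,\qquad\tilde M^k:=M^k-\sum_{l<k}\int(\phi_k,e_l)_H\,dN^l,
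\]
and $e_k:=r_k\tilde\phi_k$, $N^k:=\int r_k\,d\tilde M^k$, where $r_k:=\|\tilde\phi_k\|^{-1}$ if $\tilde\phi_k\ne0$ and $r_k:=0$ otherwise. By induction, the nonzero $e_k(s)$ are orthonormal, $\langle N^k,N^l\rangle=\int(e_k,e_l)_H\,ds$ and $M^k=\sum_{l\le k}\int(\phi_k,e_l)_H\,dN^l$.

Let $\Pi_s$ be the orthogonal projection onto the closed span of the $e_k(s)$. Adjoin an independent $H$-cylindrical Wiener process $W'$ to the probability space. For a progressive $H$-valued process $\psi$ with locally square integrable paths,
\[
Y(\psi):=\sum_k\int(\psi,e_k)_H\,dN^k+\int(1-\Pi)\psi\,dW'
\]
is a continuous local martingale with quadratic variation $\int\|\psi\|^2ds$. By L\'evy's theorem, the restriction of $Y$ to deterministic $\psi$ defines an $H$-cylindrical Wiener process $W_H$. We have $Y(\psi)=\int\psi\,dW_H$ for elementary, hence for all $\psi$. Since $Y(\phi_k)=M^k$, equation \eqref{eq.weak} holds for $x^*\in\cD$.

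For general $x^*$, take $(y_n^*)$ as above and let $\sigma:=t\wedge\inf\{s:\int_0^s\|G(X_r)\|^2dr\ge m\}$. By dominated convergence, $\one_{[0,\sigma]}G(X)^*y_n^*$ converges to $\one_{[0,\sigma]}G(X)^*x^*$ weakly in the space of square integrable $H$-valued processes. So the stochastic integrals up to $\sigma$ converge weakly in $L^2$. The other terms in \eqref{eq.weak} converge almost surely. Weak and almost sure limits agree, so \eqref{eq.weak} holds at time $\sigma$. It remains to let $m\to\infty$.
\end{proof}

Proposition \ref{p.corr}, Theorem \ref{t.main} and Corollary \ref{c.unique} below yield our main result.

\begin{thm}\label{t.see}
Assume Hypothesis \ref{hyp.see} and that \eqref{eq.sde} has a weak solution with initial distribution $\mu$.
\begin{enumerate}
\item There are a $\sigma$-compact set $D\subset E$ with $\mu(D)=1$ and a Markov selection $(\PP_x)_{x\in D}$ of laws of weak solutions. In particular, $\PP_\mu$ is the law of a weak solution which has initial distribution $\mu$ and is a strong Markov process.
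\item If all strong Markov solutions with initial distribution $\mu$ have the same one-dimensional distributions, then all weak solutions with initial distribution $\mu$ have the law $\PP_\mu$.
\end{enumerate}
\end{thm}

\begin{rem}\label{r.general}
(a) If uniqueness in law holds for a single $\mu$, then the solution with this initial distribution is strong Markov, whatever happens for other initial data. If $\cS(x)=\{\PP_x\}$ for every $x$, then $x\mapsto\PP_x$ has a Borel graph and is thus Borel, and one can take $D=E$ by Lemma \ref{l.stable}. This is the situation of \cite[Theorem 4.2]{kunze}.

(b) Since $\cS$ is Borel, the Jankov--von Neumann theorem \cite[Theorem 18.1]{kechris} shows that a solution with initial distribution $\mu$ exists as soon as $\cS(x)\ne\emptyset$ for $\mu$-almost every $x$. By passing to a mixture, one selection can be made to serve countably many initial distributions.

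(c) Time-dependent coefficients are included by adding time to the state.
\end{rem}

\section{A time-consistent cost functional}\label{sect.cost}

In this section we fix lower semicontinuous functions $h,c_1,c_2,\ldots:E\to[0,\infty]$. For $\QQ\in\cP(\Omega)$ and a Borel function $c\ge0$ we put
\[
I(\QQ):=\E_\QQ\int_0^\infty e^{-t}h(X_t)\,dt,\qquad[c]_\QQ:=\E_\QQ\int_0^\infty e^{-t}\Big(1\wedge\int_0^tc(X_s)\,ds\Big)dt .
\]

A \emph{strategy} is a sequence $\alpha=(\alpha^j)_{j\in\N}$ of bounded Borel functions on $[0,\infty)\times\Omega$, all but finitely many of them zero, such that $\alpha^j_t(\omega)$ depends only on $t$ and $\omega|_{[0,t]}$, and $0\le\alpha^j_t\le c_j(X_t)$. We define
\[
Z^\alpha_t:=\exp\Big(-t-\sum_j\int_0^t\alpha^j_s\,ds\Big),\qquad R^\alpha_t:=\int_0^tZ^\alpha_s\Big(h(X_s)+\sum_j2^j\alpha^j_s\Big)ds
\]
and
\[
J(\QQ):=\sup_\alpha\E_\QQ R^\alpha_\infty\in[0,\infty].
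\]
Thus an opponent receives $h$ while the process runs, and may stop it at any rate up to $c_j$ in return for the payment $2^j$.

\begin{lem}\label{l.cost}
For all $\QQ\in\cP(\Omega)$ and $j\in\N$ we have
\begin{equation}\label{eq.bounds}
\max\big\{I(\QQ),\,2^{j-1}[c_j]_\QQ\big\}\le J(\QQ)\le I(\QQ)+\sum_i2^i[c_i]_\QQ .
\end{equation}
Moreover, $J$ is lower semicontinuous, and there is a sequence of strategies $\beta_i$ with $J(\QQ)=\sup_i\E_\QQ R^{\beta_i}_\infty$ for all $\QQ$.
\end{lem}

\begin{proof}
For a bounded function $u\ge0$, integration by parts gives
\[
\int_0^\infty e^{-t-\int_0^tu}\,u_t\,dt=\int_0^\infty e^{-t}\big(1-e^{-\int_0^tu}\big)dt .
\]
We also have $\frac12(1\wedge r)\le1-e^{-r}\le1\wedge r$ for $r\ge0$. The upper bound follows, since $Z^\alpha_t\le\exp(-t-\int_0^t\alpha^i)$ for each $i$. For the lower bounds, take $\alpha=0$, respectively $\alpha^j=c_j(X)\wedge n$ as the only nonzero component, and let $n\to\infty$.

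Next we show that jointly continuous strategies suffice in the definition of $J$. Fix $\QQ$ and $\alpha$. The map $\pi(t,\omega):=(t,\omega(\cdot\wedge t))$ is continuous, and $\alpha^j=\alpha^j\circ\pi$. Choose continuous functions $u^{j,n}$ with values in $[0,\|\alpha^j\|_\infty]$ which converge to $\alpha^j$ almost everywhere for the image of $e^{-t}dt\otimes\QQ$ under $\pi$. Choose also $0\le c_{j,n}\in C_b(E)$ with $c_{j,n}\uparrow c_j$. Then $\alpha^j_n:=(u^{j,n}\circ\pi)\wedge c_{j,n}(X)$ defines uniformly bounded, continuous strategies $\alpha_n$ which converge to $\alpha$ almost everywhere. By Fatou's lemma, $\E_\QQ R^\alpha_\infty\le\liminf_n\E_\QQ R^{\alpha_n}_\infty$.

For continuous $\beta$, the function $R^\beta_\infty$ is lower semicontinuous on $\Omega$, again by Fatou's lemma. Hence $\QQ\mapsto\E_\QQ R^\beta_\infty$ is lower semicontinuous, and so is $J$. For each rational $q$, the open cover of $\{J>q\}$ by the sets $\{\QQ:\E_\QQ R^\beta_\infty>q\}$ has a countable subcover. This yields the sequence $(\beta_i)$.
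\end{proof}

\begin{lem}\label{l.dpp}
Let $\QQ\in\cP(\Omega)$, let $\tau$ be a bounded optional time and let $\kappa$ be a continuation. Then
\begin{align}
J(\QQ\otimes_\tau\kappa)&\le\sup_\alpha\E_\QQ\big[R^\alpha_\tau+Z^\alpha_\tau J(\kappa)\big],\label{eq.dpp1}\\
J(\QQ)&\ge\sup_\alpha\E_\QQ\big[R^\alpha_\tau+Z^\alpha_\tau J(\QQ^\tau)\big].\label{eq.dpp2}
\end{align}
\end{lem}

\begin{proof}
Fix $\alpha$ and $\omega$, and let $s:=\tau(\omega)$. Put $\alpha'_t(\omega'):=\alpha_{s+t}(\omega\otimes_s\omega')$ if $\omega'(0)=\omega(s)$, and $\alpha'_t(\omega'):=0$ otherwise. This is a strategy, and in the first case
\[
R^\alpha_\infty(\omega\otimes_s\omega')=R^\alpha_s(\omega)+Z^\alpha_s(\omega)R^{\alpha'}_\infty(\omega').
\]
Integrating with respect to $\kappa_\omega$ and then $\QQ$ gives \eqref{eq.dpp1}.

For \eqref{eq.dpp2}, fix $\alpha$ and $n$. Let $i(\omega)$ be the first index $i\le n$ which maximizes $\E_{\QQ^\tau_\omega}R^{\beta_i}_\infty$; it is $\cB_{\tau+}$-measurable. Let $\bar\alpha_t(\omega)$ equal $\alpha_t(\omega)$ for $t\le\tau(\omega)$ and $(\beta_{i(\omega)})_{t-\tau(\omega)}(\theta_\tau\omega)$ for $t>\tau(\omega)$. By \eqref{eq.galmarino}, $\bar\alpha$ is a strategy. Conditioning on $\cB_{\tau+}$, we obtain
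\[
J(\QQ)\ge\E_\QQ R^{\bar\alpha}_\infty=\E_\QQ\Big[R^\alpha_\tau+Z^\alpha_\tau\max_{i\le n}\E_{\QQ^\tau}R^{\beta_i}_\infty\Big].
\]
Now let $n\to\infty$ and use monotone convergence.
\end{proof}

\section{Compact sets of solutions}\label{sect.compact}

We now adapt the rates $c_j$ to a given solution. We write $C^j_t:=\int_0^tc_j(X_s)\,ds$.

\begin{prop}\label{p.rates}
Let $\PP\in\cS$ and $\eps>0$. There are lower semicontinuous functions $c_j:E\to[0,\infty]$ with $\sum_j2^j[c_j]_\PP\le\eps$ such that for every $R>0$
\begin{enumerate}
\item the set $\cK_R:=\{\QQ\in\cS:[c_j]_\QQ\le R2^{-j}\text{ for all }j\}$ is compact;
\item for $\QQ\in\cK_R$ and $T>0$ we have $\sum_jC^j_T<\infty$, $\QQ$-almost surely.
\end{enumerate}
\end{prop}

\begin{proof}
Put $\delta_j:=\eps4^{-j-1}$ and $\nu(B):=\int_0^\infty e^{-t}\PP(X_t\in B)\,dt$. The functional $[\,\cdot\,]_\PP$ is monotone and subadditive, and $[c]_\PP\le\int c\,d\nu$. We will use that
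\begin{equation}\label{eq.majorant}
\text{for Borel $\varphi\ge0$ and $\delta>0$ there is a Borel $\psi\ge0$ with $\textstyle\int\psi\,d\nu\le\delta$}
\end{equation}
such that $\varphi+\psi$ is lower semicontinuous. Indeed, write $\varphi=\sum_it_i\one_{B_i}$ with $t_i\in(0,\infty)$, choose open sets $U_i\supset B_i$ with $t_i\nu(U_i\setminus B_i)\le\delta2^{-i}$, and put $\psi:=\sum_it_i\one_{U_i\setminus B_i}$.
\medskip

\emph{Step 1: Compact subsets of $E$.} Choose $T_j$ with $e^{-T_j}\le\delta_j/2$. As $\PP$ is tight, there are compact sets $K_1\subset K_2\subset\cdots$ such that $X$ leaves $K_j$ during $[0,T_j]$ with $\PP$-probability at most $\delta_j/2$. Then
\begin{equation}\label{eq.anyrate}
[\,r\one_{E\setminus K_j}]_\PP\le\delta_j\quad\text{for \emph{every} }r>0 .
\end{equation}

Let $\rho_n(x,y):=\max_{k\le n}|f_k(x)-f_k(y)|$. If $K$ is compact and $\eta>0$, then for all large $n$
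\begin{equation}\label{eq.equiv}
x,y\in K\text{ and }\rho_n(x,y)\le2/n\quad\Longrightarrow\quad d(x,y)<\eta,
\end{equation}
because the exceptional pairs form a decreasing sequence of compact sets with empty intersection. Choose $n_1<n_2<\cdots$ such that \eqref{eq.equiv} holds for $K=K_{j+1}$, $\eta=2^{-j}$ and $n=n_j$. Define continuous functions $d_j$ and closed sets $L_i$ by
\[
d_j(x):=\min_{y\in K_j}\rho_{n_j}(x,y),\qquad L_i:=\{x\in E:d_j(x)\le1/n_j\text{ for all }j\ge i\}.
\]

We claim that $L_i$ is compact. For $x\in L_i$ and $j\ge i$, pick $y_j\in K_j$ with $\rho_{n_j}(x,y_j)\le1/n_j$. Then $\rho_{n_j}(y_j,y_{j+1})\le2/n_j$, whence $d(y_j,y_{j+1})<2^{-j}$. So $(y_j)$ converges in $E$. Its limit is $x$, since $f_k(y_j)\to f_k(x)$ for all $k$. Thus $d(x,K_j)\le2^{1-j}$ for all $j\ge i$, and $L_i$ is totally bounded.
\medskip

\emph{Step 2: The rates.} Put $\gamma_j:=2^{-j-2}n_j^{-3}$. Let $\cG_j$ be finite sets which increase to $\cG$, with $a_k,b_k\in\cG_j$ for $k\le n_j$. For $g\in\cG_j$ choose $g_j\in C_b(E)$ such that
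\[
\Big[\frac2{\gamma_j}\sum_{g\in\cG_j}|g-g_j|\Big]_\PP\le\delta_j .
\]
To do so, first truncate $g$ at a large level, using dominated convergence and the local integrability of $g$ along $\PP$-almost every path, and then approximate the truncation in $L^1(\nu)$. Choose $u_j\in(0,1]$ with $u_j\|g_j\|_\infty\le\gamma_j/2$ for all $g\in\cG_j$, and put
\[
\varphi_j:=\frac1{u_j}\one_{E\setminus K_j}+\frac2{\gamma_j}\sum_{g\in\cG_j}|g-g_j| .
\]
Let $\psi_j$ be given by \eqref{eq.majorant} for $\varphi_j$ and $\delta_j$. Starting from $c_0:=0$, define
\[
c_j:=\varphi_j+\psi_j+\eta_jc_{j-1},
\]
where $\eta_j>0$ is so small that $[\eta_jc_{j-1}]_\PP\le\delta_j$. This is possible because, by induction, $c_{j-1}$ is locally integrable along $\PP$-almost every path. The $c_j$ are lower semicontinuous. By \eqref{eq.anyrate} we have $[c_j]_\PP\le4\delta_j$, so $\sum_j2^j[c_j]_\PP\le\eps$.
\medskip

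\emph{Step 3: Basic estimates.} Let $\QQ\in\cP(\Omega)$ satisfy $[c_j]_\QQ\le R2^{-j}$ for all $j$. Then
\begin{equation}\label{eq.basic}
\QQ(C^j_T\ge1)\le\E_\QQ[1\wedge C^j_T]\le e^TR\,2^{-j}.
\end{equation}
Hence $\sum_j1\wedge C^j_T<\infty$ almost surely. In particular, $C^j_T<1$ for all large $j$. Since $c_j\ge\eta_jc_{j-1}$, the remaining $C^j_T$ are finite too, and (2) follows. Moreover, for $g\in\cG_j$,
\begin{equation}\label{eq.approx}
\QQ\Big(\int_0^T|g-g_j|(X_s)\,ds\ge\gamma_j/2\Big)\le e^TR\,2^{-j}.
\end{equation}
\smallskip

\emph{Step 4: Compact containment.} Let $\QQ\in\cK_R$ and $\sigma_j:=\inf\{t:d_j(X_t)\ge1/n_j\}$. Consider the event $\{\sigma_j\le T,\ C^j_{T+1}<1\}$ and the interval $\Delta:=[\sigma_j,\sigma_j+u_j]$. On this event, the definition of $\varphi_j$ has two consequences. First,
\[
\int_\Delta|g(X_s)|\,ds\le u_j\|g_j\|_\infty+\gamma_j/2\le\gamma_j\qquad(g\in\cG_j).
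\]
Second, the time spent outside $K_j$ during $\Delta$ is less than $u_j$. So $X_s\in K_j$ for some $s\in\Delta$, and then $|f_k(X_s)-f_k(X_{\sigma_j})|\ge1/n_j$ for some $k\le n_j$. As $\gamma_j\le1/(2n_j)$, we obtain $|M^k_s-M^k_{\sigma_j}|\ge1/(2n_j)$, while by \eqref{eq.bracket} the quadratic variation of $M^k$ grows by at most $\gamma_j$ on $\Delta$.

By Doob's inequality, applied after stopping the quadratic variation at $\gamma_j$, this has probability at most $4n_j^2\gamma_j=2^{-j}/n_j$ for each $k$. With \eqref{eq.basic}, we find $\QQ(\sigma_j\le T)\le(1+e^{T+1}R)2^{-j}$. Summing over $j\ge i$ gives
\begin{equation}\label{eq.contain}
\QQ\big(X_t\in L_i\text{ for all }t\le T\big)\ge1-(1+e^{T+1}R)\,2^{1-i}.
\end{equation}
\smallskip

\emph{Step 5: Tightness.} Let $g\in\cG$. By \eqref{eq.approx}, the process $\int_0^\cdot g(X_s)\,ds$ is approximated in probability, locally uniformly in time and uniformly in $\QQ\in\cK_R$, by processes with deterministic Lipschitz constants. So its laws are tight in $C([0,\infty);\R)$. In particular the laws of $\langle M^k\rangle$ are tight. By the Dambis--Dubins--Schwarz theorem, so are those of $M^k$, and thus those of $f_k(X)-f_k(X_0)$. Now \eqref{eq.contain}, together with \eqref{eq.equiv} for $K=L_i$, shows that the modulus of continuity of $X$ on $[0,T]$ with respect to $d$ tends to zero in probability, uniformly on $\cK_R$. By \eqref{eq.contain} and the Arzel\`a--Ascoli theorem, $\cK_R$ is tight.
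\medskip

\emph{Step 6: Closedness.} Let $\QQ_n\in\cK_R$ converge to $\QQ$. Since $c_j$ is lower semicontinuous, so is $\QQ\mapsto[c_j]_\QQ$. Hence Step 3 applies to $\QQ$. By \eqref{eq.approx}, every $g\in\cG$ is locally integrable along $\QQ$-almost every path.

Let $(f,g)\in\cL$ and $M:=M^{f,g}$. The processes $M^{f,g_j}$ are continuous maps from $\Omega$ to $C([0,\infty);\R)$. By \eqref{eq.approx} they approximate $M$ in probability, uniformly with respect to $\QQ$ and all $\QQ_n$. So the law of $(X,M)$ under $\QQ_n$ converges to its law under $\QQ$. Let $\xi:=\inf\{t:|M_t|\ge r\}$. For all but countably many $r>0$, stopping at $\xi$ is almost surely a continuous operation for the limit law, see \cite[Sections VI.2 and VI.3]{js}. For such $r$, for $s<t$ and for bounded, continuous, $\cB_s$-measurable $\Phi$, we get
\[
\E_\QQ\big[\Phi\,(M_{t\wedge\xi}-M_{s\wedge\xi})\big]=\lim_n\E_{\QQ_n}\big[\Phi\,(M_{t\wedge\xi}-M_{s\wedge\xi})\big]=0 .
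\]
Thus $M$ is a local martingale under $\QQ$, and $\QQ\in\cK_R$.
\end{proof}

\section{Selection and the strong Markov property}\label{sect.selection}

We use the Arsenin--Kunugui theorem \cite[Theorem 18.18]{kechris}: a Borel subset of a product of two Polish spaces whose sections are $\sigma$-compact has a Borel projection, and it admits a Borel selector on that projection.

A family of nonempty compact sets $\cC(x)\subset\cS(x)$, indexed by a Borel set $D\subset E$, is called \emph{stable} if its graph is Borel and if, for all $x\in D$, $\QQ\in\cC(x)$ and bounded optional times $\tau$,
\begin{itemize}
\item[(S1)] $X_\tau\in D$ and $\QQ^\tau\in\cC(X_\tau)$, $\QQ$-almost surely;
\item[(S2)] $\QQ\otimes_\tau p(X_\tau)\in\cC(x)$ for every Borel selector $p$ of $\cC$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{t.main}]
After a linear change of time we may assume that $\lambda=1$. If the right-hand side of \eqref{eq.epsopt} is infinite, we replace $h$ with $0$. By \eqref{eq.majorant}, and since $\eps$ is arbitrary, we may assume that $h$ is lower semicontinuous. Choose the rates as in Proposition \ref{p.rates} and define $J$ accordingly. By Lemma \ref{l.cost},
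\[
J(\PP)\le I(\PP)+\eps<\infty,
\]
and $\{\QQ\in\cS:J(\QQ)\le R\}$ is a closed subset of $\cK_{2R}$, hence compact.
\medskip

\emph{Step 1: The minimizers of $J$.} Put
\[
V(x):=\inf_{\QQ\in\cS(x)}J(\QQ),\qquad D:=\{V<\infty\},\qquad\cC_0(x):=\{\QQ\in\cS(x):J(\QQ)=V(x)\}.
\]
For $x\in D$, the set $\cC_0(x)$ is nonempty and compact. The measures whose initial distribution is a Dirac mass form a closed set, on which the initial point is a continuous function. Hence each set $\{V\le R\}$ is compact. So $V$ is Borel, $D$ is $\sigma$-compact, and $(\cC_0(x))_{x\in D}$ has a Borel graph. Lemma \ref{l.stable}(1) and \eqref{eq.dpp2}, with $\tau=0$, yield
\begin{equation}\label{eq.mu}
\int V\,d\mu\le\E_\PP J(\PP^0)\le J(\PP)\le I(\PP)+\eps .
\end{equation}
In particular, $\mu(D)=1$.
\medskip

\emph{Step 2: $\cC_0$ is stable.} Let $\QQ\in\cC_0(x)$, let $\tau$ be bounded and optional, and let $p$ be a Borel selector of $\cC_0$. Taking $\alpha=0$ in \eqref{eq.dpp2}, we see that $J(\QQ^\tau)<\infty$ almost surely. By Lemma \ref{l.stable}(1), we have $X_\tau\in D$ and $Y:=J(\QQ^\tau)-V(X_\tau)\ge0$ almost surely. By Lemma \ref{l.stable}(2), $\QQ':=\QQ\otimes_\tau p(X_\tau)$ belongs to $\cS(x)$.

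For every strategy $\alpha$ we have
\[
Z^\alpha_\tau\ge Z_*:=\exp\Big(-\tau-\sum_jC^j_\tau\Big),
\]
and $Z_*>0$ almost surely by Proposition \ref{p.rates}(2). Using first \eqref{eq.dpp1} and then \eqref{eq.dpp2}, we obtain
\[
\begin{aligned}
V(x)\le J(\QQ')&\le\sup_\alpha\E_\QQ\big[R^\alpha_\tau+Z^\alpha_\tau V(X_\tau)\big]\\
&\le\sup_\alpha\E_\QQ\big[R^\alpha_\tau+Z^\alpha_\tau J(\QQ^\tau)\big]-\E_\QQ[Z_*Y]\le V(x)-\E_\QQ[Z_*Y].
\end{aligned}
\]
Therefore $Y=0$ almost surely and $J(\QQ')=V(x)$. These are (S1) and (S2).
\medskip

\emph{Step 3: Krylov's reduction.} We follow \cite{krylov} and \cite[Section 12.2]{sv}. Let $(\lambda_n,\chi_n)$ enumerate the pairs consisting of a positive rational number and an element of a countable subset of $C_b(E)$ which separates probability measures. The functionals $U_n(\QQ):=\E_\QQ\int_0^\infty e^{-\lambda_nt}\chi_n(X_t)\,dt$ are continuous. Given a stable family $\cC_{n-1}$ on $D$, let $v_n(x)$ be the minimum of $U_n$ on $\cC_{n-1}(x)$, and let $\cC_n(x)$ be the nonempty compact set of minimizers. The set $\{v_n\le q\}$ is the projection of a Borel set with compact sections. So $v_n$ is Borel and $\cC_n$ has a Borel graph.

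Let $\QQ\in\cC_n(x)$ and let $p$ be a Borel selector of $\cC_n$. By (S2) for $\cC_{n-1}$, the measure $\QQ':=\QQ\otimes_\tau p(X_\tau)$ lies in $\cC_{n-1}(x)$. Hence
\[
v_n(x)\le U_n(\QQ')=v_n(x)-\E_\QQ\big[e^{-\lambda_n\tau}\big(U_n(\QQ^\tau)-v_n(X_\tau)\big)\big].
\]
The integrand is nonnegative by (S1) for $\cC_{n-1}$, so it vanishes almost surely. Thus $\cC_n$ is stable.
\medskip

\emph{Step 4: Conclusion.} The sets $\cC_\infty(x):=\bigcap_n\cC_n(x)$ are nonempty and compact, have a Borel graph and satisfy (S1). Let $x\mapsto\PP_x$ be a Borel selector. By uniqueness of the Laplace transform and continuity of the paths, each $\QQ\in\cC_\infty(x)$ has the same one-dimensional distributions as $\PP_x$. So (S1) at a deterministic time $s$ gives
\[
\E_\QQ[\varphi(X_{s+t})\,|\,\cB_{s+}]=\E_{\PP_{X_s}}\varphi(X_t)
\]
for bounded Borel $\varphi$. This determines the finite-dimensional distributions of $\QQ$, so $\cC_\infty(x)=\{\PP_x\}$.

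Now (S1) is property (2) of Definition \ref{d.selection} for bounded $\tau$. The general case follows by considering $\tau\wedge n$ on $\{\tau<n\}$. It also follows that $X_\tau\in D$ almost surely on $\{\tau<\infty\}$, for every optional time $\tau$. By the optional section theorem \cite[IV.84]{dm}, the set $\{(t,\omega):\omega(t)\notin D\}$ is evanescent under $\PP_x$, which is property (1). Finally, $I(\PP_x)\le J(\PP_x)=V(x)$, so \eqref{eq.mu} implies \eqref{eq.epsopt}.
\end{proof}

For bounded continuous coefficients on $\R^d$, uniqueness of the Markov selection implies well-posedness \cite[Section 12.2]{sv}. We obtain the following version for a single initial distribution.

\begin{cor}\label{c.unique}
Assume Hypothesis \ref{hyp.mp} and that there is a solution with initial distribution $\mu$. If all strong Markov solutions with initial distribution $\mu$ have the same one-dimensional distributions, then there is exactly one solution with initial distribution $\mu$.
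\end{cor}

\begin{proof}
Let $\PP_\mu$ be a strong Markov solution, with selection $(\PP_x)_{x\in D}$ and semigroup $\cT$. Let $\QQ$ be any solution with initial distribution $\mu$, and let $0\le\varphi\in C_b(E)$. Apply Theorem \ref{t.main} to $\QQ$, with $h=\varphi$ and with $h=\|\varphi\|_\infty-\varphi$, and let $\eps\to0$. By assumption, the left-hand side of \eqref{eq.epsopt} does not depend on the selection. So $t\mapsto\E_\QQ\varphi(X_t)$ and $t\mapsto\E_{\PP_\mu}\varphi(X_t)$ have the same Laplace transform. Hence all solutions with initial distribution $\mu$ have the same one-dimensional distributions. In particular, $\QQ(X_s\in D)=1$ for all $s$.

Fix $s,t\ge0$ and $B\in\cB_s$. Let $\kappa:=\PP_{X_s}$ on $B$ and $\kappa:=\QQ^s$ off $B$. By Lemma \ref{l.stable}, $\QQ\otimes_s\kappa$ is a solution with initial distribution $\mu$, so it gives $X_{s+t}$ the same law as $\QQ$ does. This means that
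\[
\E_\QQ[\one_B\,\cT(t)\varphi(X_s)]=\E_\QQ[\one_B\,\varphi(X_{s+t})].
\]
Thus $\QQ$ is Markov with transition semigroup $\cT$, whence $\QQ=\PP_\mu$.
\end{proof}

\section{Applications and a counterexample}\label{sect.appl}

\subsection{Fokker--Planck equations}
Let $b$ and $\sigma$ be Borel coefficients on $[0,T]\times\R^d$ and let $a:=\sigma\sigma^{\top}$. Suppose that $(\mu_t)_{t\le T}$ is a weakly continuous curve of probability measures such that, in the sense of distributions,
\begin{equation}\label{eq.fp}
\partial_t\mu_t=\tfrac12\sum_{i,j}\partial_i\partial_j(a_{ij}\mu_t)-\operatorname{div}(b\mu_t),\qquad\text{and}\quad\int_0^T\!\!\int(|a|+|b|)\,d\mu_t\,dt<\infty .
\end{equation}
By the superposition principle \cite[Theorem 2.5]{trevisan}, the $\mu_t$ are the one-dimensional distributions of a weak solution of $dX=b(t,X)\,dt+\sigma(t,X)\,dW$. Extend the coefficients by zero for $t>T$ and apply Theorem \ref{t.main} to the space-time process, with $h=|a|+|b|$. We obtain a strong Markov solution with initial distribution $\mu_0$ whose one-dimensional distributions again satisfy \eqref{eq.fp}.

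These distributions may differ from the $\mu_t$; in this respect the conclusion is weaker than that of \cite{bcr}. If, however, $(\mu_t)$ is the only solution of \eqref{eq.fp} for the one initial datum $\mu_0$, then it is represented by a strong Markov process.

\subsection{Semiflows}
For deterministic equations the selection can be taken deterministic. For compact sets of solutions, the corresponding result is due to Cardona and Kapitanski \cite{ck}.

\begin{cor}
Assume Hypothesis \ref{hyp.see} with $G=0$, and that \eqref{eq.sde} has a solution from $\mu$-almost every initial point. Then there are a $\sigma$-compact set $D$ with $\mu(D)=1$ and a Borel map $\Phi:[0,\infty)\times D\to D$ such that $\Phi_{\cdot}(x)$ is a solution starting at $x$ for every $x\in D$, and $\Phi_{s+t}=\Phi_t\circ\Phi_s$ for all $s,t\ge0$.
\end{cor}

\begin{proof}
By Remark \ref{r.general}(b) there is a $\PP\in\cS$ with initial distribution $\mu$. By \eqref{eq.bracket}, $\delta_\omega\in\cS$ for $\PP$-almost every $\omega$. The Dirac measures form a closed subset of $\cS$ which is preserved by the two operations of Lemma \ref{l.stable}. So we may repeat the proof of Theorem \ref{t.main}, with $h=0$, for this subset in place of $\cS$. The only change concerns \eqref{eq.mu}: the upper bound in \eqref{eq.bounds} is linear in $\QQ$, so $\int V\,d\mu\le\int J(\delta_\omega)\,\PP(d\omega)\le\eps$. Now $\PP_x=\delta_{\Phi_\cdot(x)}$, and the Markov property is the semiflow identity.
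\end{proof}

\subsection{Selections on the whole state space}
It is natural to ask whether one can take $D=E$ when solutions exist for every initial distribution. The answer is negative, even for a bounded drift in finite dimensions. So the dependence of $D$ on $\mu$ in Theorem \ref{t.see} cannot be removed.

\begin{example}\label{ex.noborel}
There are two disjoint coanalytic subsets of $\R$ which no Borel set separates \cite[Section 35.A]{kechris}. Their complements $U_+$ and $U_-$ are analytic and cover $\R$, and no Borel set $B$ satisfies both $B\subset U_+$ and $\R\setminus B\subset U_-$. Write $U_\pm$ as the projections of Borel sets $\Lambda_+\subset\R\times(0,1)$ and $\Lambda_-\subset\R\times(-1,0)$, and put $\Lambda:=\Lambda_+\cup\Lambda_-$. Let $E=\tilde E=\R^3$, $A=0$, $G=0$ and
\[
F(r,u,y):=\begin{cases}(1,0,y/r)&\text{if $r>0$ and $(u,y/r)\in\Lambda$},\\(1,0,0)&\text{if }r=y=0,\\0&\text{otherwise}.\end{cases}
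\]
Then $F$ is bounded and Borel. For $(u,v)\in\Lambda$, the ray $t\mapsto(t,u,vt)$ is a solution. Every point which lies on none of these rays is an equilibrium. So solutions exist from every point and, by Remark \ref{r.general}(b), for every initial distribution.

Consider a solution path starting at $(0,u,0)$. Its second coordinate is constant, and $|\dot y|\le\dot r$ almost everywhere. As long as $r=0$, we therefore have $y=0$ and hence $\dot r=1$. It follows that $r(t)>0$ for all $t>0$. For $t>0$ we have $r\dot y=y\dot r$ almost everywhere, so $v:=y/r$ is constant. Since $r$ is not constant on $(0,\infty)$, we must have $(u,v)\in\Lambda$. Thus the path is one of the rays.

Now suppose that there are solutions $\PP_x\in\cS(x)$, $x\in\R^3$, whose distributions at time $1$ form a Borel kernel. Let $B$ be the set of all $u$ such that, under $\PP_{(0,u,0)}$, the third coordinate of $X_1$ is positive with positive probability. Then $B$ is Borel, $B\subset U_+$ and $\R\setminus B\subset U_-$. This is a contradiction.
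\end{example}

The obstruction in this example concerns Borel measurability. We do not know whether existence from every initial point always yields a strong Markov family on all of $E$ which is merely universally measurable.

\end{document}
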